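\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\int_{\R^n}}
\newcommand{\ltwo}{L^2(\R^n)}
\newcommand{\hone}{H^1(\R^n)}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\hxi}{\widehat{\xi}}

\title{\Large\bf A Short Proof of the Existence of Random Attractors
for Wave Equations without Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

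\begin{abstract}
We give a short proof of a theorem of B.~Wang: the non-autonomous damped wave
equation on $\R^n$, with small multiplicative noise and a continuous
nonlinearity of up to critical growth, has a unique pullback attractor, which is
measurable without completing the probability space. We write the energy equation
so that its entire dissipation is nonnegative and weakly lower semicontinuous.
This one identity yields both the bounds on solutions and their asymptotic
compactness. The attractor is defined directly by complete solutions. The proof
needs no estimates on tails, no strong upper semicontinuity of the cocycle, no
decomposition of the Wiener space and no abstract existence theorem for attractors.
\end{abstract}

\section{Introduction}

This paper concerns the long term behavior of the stochastic wave equation on
$\R^n$, $1\le n\le 3$,
\be\label{intro1}
u_{tt}+\alpha u_t-\Delta u+\lambda u+f(x,u)=g(t,x)+\varepsilon u\circ\frac{dw}{dt},
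\quad t>\tau,
\ee
with the data
\be\label{intro2}
u(\tau,x)=u_0(x),\quad u_t(\tau,x)=u_1(x).
\ee
Here $\alpha,\lambda,\varepsilon>0$, $g\in L^2_{loc}(\R,\ltwo)$, $w$ is a
two-sided real Wiener process, and the noise is of Stratonovich type. The function
$f$ is merely continuous, and it may grow cubically when $n=3$.

Wang \cite[Theorem 5.4]{wan15} proved that, for small $\varepsilon$, this problem
has a unique measurable pullback attractor, which is periodic when $g$ is. There
are three obstacles: solutions need not be unique, the growth of $f$ is critical,
and the domain is unbounded. The proof in \cite{wan15}, the only one we know,
derives two uniform estimates on the tails of solutions. It runs the energy method
twice, once for upper semicontinuity and once for asymptotic compactness. It then
splits the Wiener space into countably many closed pieces and applies an abstract
theory of measurable $\Omega$-limit sets. We prove the same theorem, under the
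same hypotheses, without these steps (Theorem \ref{main}). Our argument rests on
three observations.

First, the energy equation can be written as
\be\label{intro3}
\frac{d}{dt}E(\xi)+\kappa(t)E(\xi)+H(t,\xi)=b(t),
\ee
where $\xi$ is the state, $\kappa$ has positive mean, and $E$ and $H(t,\cdot)$ are
nonnegative and weakly lower semicontinuous. The nonlinear terms are part of $H$.
We never have to prove that they converge, which is what the tail estimates
were for. Fatou's lemma suffices, and it holds on $\R^n$ and at the critical
exponent.

Second, we take as the attractor the set of states of those complete solutions
for which \eqref{intro3} can be integrated from $-\infty$ with no boundary term.
Invariance then follows by gluing solutions. Compactness and attraction follow
from one comparison of two integrated identities.

Third, this set depends on the sample $\omega$ only through two continuous
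functions of time: the Ornstein--Uhlenbeck path and a bound for the energy. Its
graph over the space of such pairs is closed under weak limits, and this gives
measurability.

Several of the ideas are not new. The energy method is due to Ball \cite{bal04};
see also Moise, Rosa and Wang \cite{mrw}. Kalantarov, Savostianov and Zelik
\cite{ksz} combined it with complete trajectories and with Fatou's lemma for the
nonlinear terms, for wave equations in bounded domains. Comparing an identity on
long intervals with the identity on a half-line for the limit is a known device.
It is used on the whole space for reaction-diffusion and damped Euler equations in
\cite{zel,ciz}, and for pullback attractors of wave equations in bounded domains
in \cite{lmzz}. For wave equations on unbounded domains the usual route is
through tail estimates \cite{pr,wan11,mls}. Pullback random attractors go back to
\cite{cf,fs}, and we refer to \cite{cgsv} for the multivalued case and to
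\cite{cv,wan12} for the description of attractors by complete solutions. From
\cite{wan15} we take the setting and two ideas: testing measurability on closed
balls, and adding a random multiple of the energy to control signs, which is done
there for the quadratic terms. What we add is the extension of this sign argument
to the whole dissipation, the treatment of measurability through the two paths,
and the resulting direct proof. No result of \cite{wan15} is used.

Section 2 contains the definitions and a measurability criterion. In Section 3 we
derive \eqref{intro3} and construct the cocycle. Asymptotic compactness is proved
in Section 4, and the main theorem in Section 5.

Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of
$\ltwo$. The space $C(\R)$ carries the topology of locally uniform convergence. It
is separable and metrizable, and its Borel $\sigma$-algebra is generated by the
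evaluations. The constant $C$ may change from line to line.

\section{Multivalued cocycles and measurability}

Let $X$ be a separable Hilbert space and let
$(\Omega,\calf,P,\{\theta_t\}_{t\in\R})$ be a metric dynamical system. A map $G$
from a measurable space to $2^X$ is \emph{measurable} if
$\{m: G(m)\cap O\ne\emptyset\}$ is measurable for each open $O\subseteq X$. The
next two definitions are those of \cite{wan15}.

\begin{defn}\label{cocy}
A \emph{multivalued non-autonomous cocycle} is a map
$\Phi:\R^+\times\R\times\Omega\times X\to2^X$, with nonempty closed values, such
that for all $t,s\ge0$, $\tau\in\R$ and $\omega\in\Omega$:
\begin{itemize}
\item[(i)] $\Phi(\cdot,\tau,\cdot,\cdot)$ is
$\calb(\R^+)\times\calf\times\calb(X)$-measurable;
\item[(ii)] $\Phi(0,\tau,\omega,\cdot)$ is the identity, and
$\Phi(t+s,\tau,\omega,\cdot)=\Phi(t,\tau+s,\theta_s\omega,\cdot)\circ\Phi(s,\tau,\omega,\cdot)$.
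\end{itemize}
\end{defn}

\begin{defn}\label{defatt}
Let $\cald$ be a collection of families $D=\{D(\tau,\omega)\}$ of nonempty subsets
of $X$. A family $\cala\in\cald$ is a \emph{$\cald$-pullback attractor} of $\Phi$
if, for all $\tau\in\R$ and $\omega\in\Omega$:
\begin{itemize}
\item[(i)] $\cala(\tau,\omega)$ is compact and $\cala(\tau,\cdot)$ is
$\calf$-measurable;
\item[(ii)] $\Phi(t,\tau,\omega,\cala(\tau,\omega))=\cala(\tau+t,\theta_t\omega)$
for $t\ge0$;
\item[(iii)] for each $D\in\cald$, the Hausdorff semi-distance from
$\Phi(t,\tau-t,\theta_{-t}\omega,D(\tau-t,\theta_{-t}\omega))$ to
$\cala(\tau,\omega)$ tends to $0$ as $t\to\infty$.
\end{itemize}
\end{defn}

The following criterion is a variant of \cite[Theorem 2.3]{wan15}.

\begin{lem}\label{meas}
Let $M$ be a metric space and suppose that $G:M\to2^X$ satisfies
\be\label{W}
m_j\to m,\quad \chi_j\in G(m_j),\quad \chi_j\wto\chi
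\quad\Longrightarrow\quad \chi\in G(m).
\ee
Then $G$ has closed values, and $G\circ\pi$ is measurable for every measurable map
$\pi$ from a measurable space to $(M,\calb(M))$.
\end{lem}

\begin{proof}
The values are closed by \eqref{W} with $m_j=m$. A closed ball $U\subset X$ is
weakly sequentially compact, so $\{m:G(m)\cap U\neq\emptyset\}$ is closed by
\eqref{W}. Its preimage under $\pi$ is measurable, and every open subset of $X$ is
a countable union of closed balls.
\end{proof}

\section{The energy equation and the cocycle for wave equations}

We first list the hypotheses. The function $f:\R^n\times\R\to\R$ is continuous
and, with $F(x,s)=\int_0^sf(x,r)\,dr$,
\begin{align}
|f(x,s)|&\le c_1|s|^\gamma+\phi_1(x), &&\phi_1\in\ltwo,\label{f1}\\
f(x,s)s-c_2F(x,s)&\ge\phi_2(x), &&\phi_2\in L^1(\R^n),\label{f2}\\
F(x,s)&\ge c_3|s|^{\gamma+1}-\phi_3(x), &&\phi_3\in L^1(\R^n).\label{f3}
\end{align}
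Here $c_1,c_2,c_3>0$ and $\gamma\ge1$, with $\gamma\le3$ if $n=3$. Thus $\hone$
embeds in $L^{2\gamma}$ and in $L^{\gamma+1}$. Setting $s=0$ shows that
$\phi_2\le0\le\phi_3$. Fix $\delta\in(0,\alpha)$, depending on $\alpha$ and
$\lambda$, such that $\mu:=\lambda+\delta^2-\alpha\delta>0$, and put
\be\label{sigma}
\sigma=\min\Big\{\frac\delta2,\ \frac{\alpha-\delta}4,\ \frac{\delta c_2}4\Big\},
\qquad \beta=\frac{\sigma}{2\gamma+2}.
\ee
The hypothesis on $g$ is
\be\label{g1}
\int_{-\infty}^0e^{\beta s}\|g(s+\tau)\|^2ds<\infty\quad\mbox{for all }\tau\in\R.
\ee
The phase space is $X=\hone\times\ltwo$, with the equivalent Hilbert norm
$\|(u,v)\|_X^2=\|\nabla u\|^2+\mu\|u\|^2+\|v\|^2$ and inner product
$\langle\cdot,\cdot\rangle$. For $U\subset X$ let $\|U\|=\sup_{\chi\in U}\|\chi\|_X$.
The collection $\cald$ consists of all families $D$ of bounded nonempty subsets of
$X$ with
\be\label{D}
\lim_{s\to\infty}e^{-\sigma s}\|D(\tau-s,\theta_{-s}\omega)\|^{\gamma+1}=0
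\quad\mbox{for all }\tau\in\R,\ \omega\in\Omega.
\ee

We use the two-sided Wiener space, with the shifts
$\theta_t\omega=\omega(\cdot+t)-\omega(t)$. Let
$y(\omega)=-\alpha\int_{-\infty}^0e^{\alpha s}\omega(s)\,ds$, so that
$y(\theta_t\omega)$ is the stationary solution of $dy+\alpha y\,dt=dw$. As usual
(see \cite{arn}), $\Omega$ denotes a $\theta$-invariant Borel set of full measure
on which
\be\label{erg}
\frac{\omega(t)}t\to0,\qquad
\frac1t\int_0^ty^2(\theta_r\omega)\,dr\to\frac1{2\alpha}
\qquad\mbox{as }|t|\to\infty.
\ee
Such a set exists by the law of large numbers and the ergodic theorem. We let
$\calf$ be its Borel $\sigma$-algebra, which is not completed. Put
$$
\eta_\omega(t)=\varepsilon y(\theta_t\omega)
=\varepsilon\omega(t)-\varepsilon\alpha\int_{-\infty}^0e^{\alpha s}\omega(t+s)\,ds.
$$
This function is continuous in $t$, measurable in $\omega$, and $O(1+|t|)$ for
each $\omega$. In particular $\omega\mapsto\eta_\omega$ is a measurable map from
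$\Omega$ to $C(\R)$.

The state of \eqref{intro1} is the pair $(u,z)$ with $z=u_t+\delta u$. Move the
origin of time to $\tau$ and substitute $v=z-\eta_\omega(t)u$. This gives the
pathwise system
\be\label{pde}
\begin{aligned}
u_t&=v+(\eta-\delta)u,\\
v_t&=\Delta u-\mu u-(\alpha-\delta+\eta)v-\eta(\eta-2\delta)u-f(x,u)+g(\tau+t),
\end{aligned}
\ee
with $\eta=\eta_\omega$. As in \cite{wan15}, solutions of
\eqref{intro1}--\eqref{intro2} are understood through this substitution. We study
\eqref{pde} for an arbitrary $\eta\in C(\R)$. A \emph{$(\tau,\eta)$-solution} on
an interval $I$ is a weak solution $\xi=(u,v)\in C(I,X)$: the two equations hold,
after integration in time, in $L^2$ and in $H^{-1}$ respectively. In particular
$u\in C^1(I,\ltwo)$. We write
$$
\hxi(t)=\big(u(t),\,v(t)+\eta(t)u(t)\big)
$$
for the corresponding state $(u,z)$. The norms of $\xi(t)$ and $\hxi(t)$ differ by
a factor of at most $C(1+|\eta(t)|)$.

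Local compactness enters the paper only through the next lemma.

\begin{lem}\label{weak}
Let $u_j\wto u$ in $\hone$. Then $f(\cdot,u_j)\wto f(\cdot,u)$ in $\ltwo$.
Moreover, if $h(x,s)\ge0$ is measurable in $x$ and continuous in $s$, then
$\ii h(x,u)\,dx\le\liminf_j\ii h(x,u_j)\,dx$.
\end{lem}

\begin{proof}
By Rellich's theorem on balls, each subsequence of $u_j$ has a further subsequence
converging to $u$ a.e. The second claim now follows from Fatou's lemma. The first
holds because $f(\cdot,u_j)$ is bounded in $L^2$ by \eqref{f1}, and a bounded
sequence in $L^2$ that converges a.e.\ converges weakly to the same limit.
\end{proof}

Let $S(t)$ be the unitary group on $X$ generated by
$(u,v)\mapsto(v,\Delta u-\mu u)$, and collect the remaining terms of \eqref{pde} in
$$
N_\eta(t,\xi)=\big((\eta-\delta)u,\ -(\alpha-\delta+\eta)v-\eta(\eta-2\delta)u
-f(\cdot,u)+g(\tau+t)\big).
$$
By \eqref{f1},
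\be\label{Nb}
\|N_\eta(t,\xi)\|_X\le C_L+\|g(\tau+t)\|\quad\mbox{if }\ |\eta(t)|+\|\xi\|_X\le L.
\ee
For a linear equation with a $C_0$-semigroup and a source in $L^1_{loc}(I,X)$,
weak solutions are exactly the functions given by the variation of constants
formula \cite{bal77}. Hence $\xi\in C(I,X)$ is a $(\tau,\eta)$-solution if and
only if $\zeta(t)=S(-t)\xi(t)$ satisfies
\be\label{duh}
\zeta(t)=\zeta(s)+\int_s^tS(-r)N_\eta(r,S(r)\zeta(r))\,dr,\qquad s,t\in I.
\ee

\begin{lem}\label{wcomp}
Let $\eta_j\to\eta$ in $C(\R)$, let $\xi_j$ be $(\tau,\eta_j)$-solutions, and let
$I$ be an interval. Suppose that on each compact subinterval of $I$ the $\xi_j$
with $j$ large are defined and uniformly bounded. Then there is a
$(\tau,\eta)$-solution $\xi$ on $I$ such that, along a subsequence,
$\xi_j(t_j)\wto\xi(t)$ and $\hxi_j(t_j)\wto\hxi(t)$ whenever $t_j\to t$ in $I$.
\end{lem}

\begin{proof}
By \eqref{Nb} and \eqref{duh}, the functions $\zeta_j(t)=S(-t)\xi_j(t)$ are
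equicontinuous in norm on compact subintervals. Choose a subsequence that
converges weakly at every rational point of $I$. By equicontinuity there is
$\zeta\in C(I,X)$ with $\zeta_j(t_j)\wto\zeta(t)$ whenever $t_j\to t$ in $I$. Put
$\xi(t)=S(t)\zeta(t)$. The stated convergences follow because $S$ is unitary and
strongly continuous, and $\eta_j(t_j)\to\eta(t)$. By Lemma \ref{weak},
$N_{\eta_j}(r,\xi_j(r))\wto N_\eta(r,\xi(r))$ for a.e.\ $r$. Testing \eqref{duh}
with a fixed vector and using \eqref{Nb} and dominated convergence, we see that
$\zeta$ satisfies \eqref{duh}.
\end{proof}

We turn to the energy. Set
$$
V(u)=\ii\big(F(x,u)+\phi_3(x)\big)dx,\qquad E(\xi)=\|\xi\|_X^2+2V(u).
$$
By \eqref{f1}, \eqref{f3} and Lemma \ref{weak}, $V$ and $E$ are weakly
(sequentially) lower semicontinuous, and
\be\label{Eb}
\|\xi\|_X^2\le E(\xi)\le C\big(1+\|\xi\|_X^{\gamma+1}\big).
\ee
Since $\sigma>0$, we can fix $c>0$, depending only on $\alpha$, $\lambda$ and $f$,
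such that
\be\label{c}
\sigma+cp^2\ge\Big(2+\frac1\mu+\frac{c_1}{c_3}\Big)|p|+\frac{|p(p-2\delta)|}{\sqrt\mu}
\quad\mbox{for all }p\in\R.
\ee
Given $\tau$ and $\eta$, define
$$
\kappa(t)=3\sigma-c\eta^2(t),\qquad \rho(t)=e^{\int_0^t\kappa(r)dr},
$$
$$
b(t)=\frac{\|g(\tau+t)\|^2}{\alpha-\delta}+|\eta(t)|\,\|\phi_1\|^2
+2\delta\ii(c_2\phi_3-\phi_2)\,dx\ \ge 0.
$$

\begin{lem}\label{energy}
For each $\tau$ and $\eta$ there is a function $H(t,\xi)\ge0$, weakly lower
semicontinuous in $\xi\in X$, such that every $(\tau,\eta)$-solution on $[s,t]$
satisfies
\be\label{ener}
\rho(t)E(\xi(t))+\int_s^t\rho(r)H(r,\xi(r))\,dr
=\rho(s)E(\xi(s))+\int_s^t\rho(r)b(r)\,dr.
\ee
\end{lem}

\begin{proof}
Write $g$ for $g(\tau+t)$. By \eqref{duh}, $\|\xi\|_X^2=\|\zeta\|_X^2$ is
absolutely continuous, with derivative $2\langle\xi,N_\eta(t,\xi)\rangle$. Also,
for $u,\tilde u\in\hone$,
\be\label{mv}
V(\tilde u)-V(u)=\int_0^1\big(f(\cdot,u+r(\tilde u-u)),\,\tilde u-u\big)\,dr.
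\ee
Since $u\in C([s,t],H^1)\cap C^1([s,t],L^2)$, it follows from \eqref{mv} and Lemma
\ref{weak} that $V(u(\cdot))$ has the continuous derivative $(f(\cdot,u),u_t)$.
Adding the two derivatives gives
\begin{align*}
-\frac{dE}{dt}={}&2(\delta-\eta)\big(\|\nabla u\|^2+\mu\|u\|^2+(f(\cdot,u),u)\big)\\
&+2(\alpha-\delta+\eta)\|v\|^2+2\eta(\eta-2\delta)(u,v)-2(g,v).
\end{align*}
This is \eqref{intro3} with
$$
H(t,\xi)=q(t,\xi)+(\alpha-\delta)\Big\|v-\frac g{\alpha-\delta}\Big\|^2+\ii h(t,x,u)\,dx,
$$
where
\begin{align*}
q(t,\xi)={}&(2\delta-2\eta-\kappa)\big(\|\nabla u\|^2+\mu\|u\|^2\big)
+(\alpha-\delta+2\eta-\kappa)\|v\|^2\\
&+2\eta(\eta-2\delta)(u,v)-|\eta|\,\|u\|^2,\\
h(t,x,u)={}&2(\delta-\eta)f(x,u)u-2\kappa\big(F(x,u)+\phi_3\big)
+|\eta|(u^2+\phi_1^2)+2\delta(c_2\phi_3-\phi_2).
\end{align*}
Multiplying \eqref{intro3} by $\rho$ and integrating, we obtain \eqref{ener}.

It remains to check the signs. We have $2\delta\ge4\sigma$,
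$\alpha-\delta\ge4\sigma$ and $4\sigma-\kappa=\sigma+c\eta^2$. Hence, by \eqref{c},
$$
q(t,\xi)\ge\Big(\sigma+c\eta^2-2|\eta|-\frac{|\eta(\eta-2\delta)|}{\sqrt\mu}
-\frac{|\eta|}\mu\Big)\|\xi\|_X^2\ge0.
$$
By \eqref{f1}--\eqref{sigma} we have, pointwise,
\begin{align*}
2\delta f(x,u)u+2\delta(c_2\phi_3-\phi_2)&\ge2\delta c_2(F+\phi_3)\ge8\sigma(F+\phi_3),\\
2|f(x,u)u|&\le\frac{2c_1}{c_3}(F+\phi_3)+u^2+\phi_1^2.
\end{align*}
Therefore $h\ge2\big(\sigma+c\eta^2-\frac{c_1}{c_3}|\eta|\big)(F+\phi_3)\ge0$,
again by \eqref{c}. The form $q$ is quadratic and nonnegative, so the first two
terms of $H$ are convex and continuous in $\xi$. They are thus weakly lower
semicontinuous, and so is the third term by Lemma \ref{weak}.
\end{proof}

We can now define the cocycle. For $t\ge0$, $\tau\in\R$, $\eta\in C(\R)$ and
$\chi\in X$, let
$$
\Psi_\tau(t,\eta,\chi)=\big\{\hxi(t):\ \xi\mbox{ is a $(\tau,\eta)$-solution on }
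[0,\infty),\ \hxi(0)=\chi\big\},
$$
and set $\Phi(t,\tau,\omega,\chi)=\Psi_\tau(t,\eta_\omega,\chi)$. This is the
cocycle of \cite{wan15}: it consists of the states $(u,z)$ at time $\tau+t$ of the
solutions of \eqref{intro1} that are driven by $\theta_{-\tau}\omega$ and start
from $\chi$ at time $\tau$.

\begin{lem}\label{cocycle}
Under \eqref{f1}--\eqref{f3}, $\Phi$ is a multivalued non-autonomous cocycle on
$X$, and
\be\label{pull}
\Phi(t,\tau-t,\theta_{-t}\omega,\chi)=\big\{\hxi(0):\ \xi\mbox{ is a
$(\tau,\eta_\omega)$-solution on }[-t,\infty),\ \hxi(-t)=\chi\big\}.
\ee
\end{lem}

\begin{proof}
To construct a solution with $\xi(s)=\xi_0$ we use Tonelli's delayed
approximations. Define $\zeta_j$, successively on intervals of length $1/j$, by
$$
\zeta_j(t)=S(-s)\xi_0+\int_s^{\max\{s,\,t-1/j\}}S(-r)N_\eta(r,S(r)\zeta_j(r))\,dr.
$$
By \eqref{Nb} there is $\ell>0$, uniform for $s$ and $\xi_0$ in bounded sets, such
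that on $[s,s+\ell]$ the $\zeta_j$ are bounded by $\|\xi_0\|_X+1$ and are
equicontinuous. As in the proof of Lemma \ref{wcomp}, a subsequence converges
weakly to a solution of \eqref{duh} on $[s,s+\ell]$. Solutions can be
concatenated, and \eqref{ener} bounds them a priori on bounded time intervals.
Repeating the construction therefore gives a solution on $[s,\infty)$. Thus $\Phi$
has nonempty values.

Since $\eta_{\theta_s\omega}=\eta_\omega(s+\cdot)$, a function $\xi$ is a
$(\tau,\eta_\omega)$-solution if and only if $\xi(s+\cdot)$ is a
$(\tau+s,\eta_{\theta_s\omega})$-solution. This gives \eqref{pull} and, together
with concatenation, Definition \ref{cocy}(ii).

Finally, let $(t_j,\eta_j,\chi_j)\to(t,\eta,\chi)$ in $\R^+\times C(\R)\times X$,
and let $\xi_j$ be $(\tau,\eta_j)$-solutions on $[0,\infty)$ with
$\hxi_j(0)=\chi_j$. By \eqref{Eb} and \eqref{ener} they are uniformly bounded on
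compact intervals. By Lemma \ref{wcomp}, a subsequence of $\hxi_j(t_j)$ converges
weakly to a point of $\Psi_\tau(t,\eta,\chi)$. So $\Psi_\tau$ satisfies \eqref{W}.
Lemma \ref{meas}, with $\pi(t,\omega,\chi)=(t,\eta_\omega,\chi)$, shows that
$\Phi$ has closed values and is measurable.
\end{proof}

\section{Asymptotic compactness via complete solutions}

From now on we assume \eqref{f1}--\eqref{f3}, \eqref{g1} and
\be\label{eps}
0<\varepsilon\le\varepsilon_0:=\min\big\{\tfrac12,\ \sqrt{2\alpha\sigma/c}\big\}.
\ee
In this section $\tau\in\R$ and $\omega\in\Omega$ are fixed, $\eta=\eta_\omega$,
and solutions are $(\tau,\eta_\omega)$-solutions. Constants may depend on $\tau$
and $\omega$. Put
$$
B(t)=\int_{-\infty}^t\rho(r)b(r)\,dr,\qquad R(t)=R_{\tau,\omega}(t)=\frac{B(t)}{\rho(t)}.
$$

\begin{lem}\label{temp}
{\rm(i)} $B$ and $R$ are finite and continuous, $B(t)\to0$ as $t\to-\infty$, and
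$R(t)\le Ce^{2\beta|t|}$ for $t\le0$.

{\rm(ii)} If $D\in\cald$, $t_j\to\infty$, and $\xi_j$ are solutions with
$\hxi_j(-t_j)\in D(\tau-t_j,\theta_{-t_j}\omega)$, then
$\rho(-t_j)E(\xi_j(-t_j))\to0$.
\end{lem}

\begin{proof}
By \eqref{erg} and \eqref{eps}, $t^{-1}\ln\rho(t)$ tends to
$k:=3\sigma-c\varepsilon^2/(2\alpha)\ge2\sigma$ as $t\to-\infty$. Hence
\be\label{rho}
|\ln\rho(t)-kt|\le\tfrac12\beta|t|+C\quad\mbox{for }t\le0.
\ee
Since $k\ge2\beta$, for $r\le t\le0$ we get
$$
\frac{\rho(r)}{\rho(t)}\le Ce^{-2\beta(t-r)+\beta|r|}=Ce^{2\beta|t|}e^{\beta r}.
$$
The integral $\int_{-\infty}^0e^{\beta r}b(r)\,dr$ is finite by \eqref{g1} and the
linear growth of $\eta$. This proves (i).

Since $\beta\le\sigma$, \eqref{rho} also gives $\rho(-t)\le Ce^{-3\sigma t/2}$ for
$t\ge0$. By \eqref{Eb},
$$
E(\xi_j(-t_j))\le C(1+t_j)^{\gamma+1}\big(1+\|D(\tau-t_j,\theta_{-t_j}\omega)\|^{\gamma+1}\big),
$$
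so (ii) follows from \eqref{D}.
\end{proof}

Let $\calk(\tau,\omega)$ be the set of all solutions $\xi$ on $\R$ such that
$\rho(s)E(\xi(s))\to0$ as $s\to-\infty$. For such $\xi$, letting $s\to-\infty$ in
\eqref{ener} gives
\be\label{whole}
\rho(t)E(\xi(t))+\int_{-\infty}^t\rho(r)H(r,\xi(r))\,dr=B(t),\qquad t\in\R.
\ee
As $H\ge0$ and $B(t)\to0$ when $t\to-\infty$, it follows that
\be\label{K}
\calk(\tau,\omega)=\{\xi:\ \xi\mbox{ is a solution on $\R$ and }
E(\xi(t))\le R(t)\mbox{ for all }t\in\R\}.
\ee
So the inequality $E\le R$, which survives weak limits, implies the equality
\eqref{whole}. This is the reason for strong compactness.

\begin{lem}\label{asy}
Let $s_j\to-\infty$, and let $\xi_j$ be solutions on $[s_j,\infty)$ with
$\rho(s_j)E(\xi_j(s_j))\to0$. Then there is $\xi\in\calk(\tau,\omega)$ such that,
along a subsequence, $\xi_j(0)\to\xi(0)$ strongly in $X$.
\end{lem}

\begin{proof}
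By \eqref{ener}, $\rho(t)E(\xi_j(t))\le\rho(s_j)E(\xi_j(s_j))+B(t)$ for
$t\ge s_j$. Lemma \ref{wcomp} provides a subsequence and a solution $\xi$ on $\R$
with $\xi_j(t)\wto\xi(t)$ for all $t$. By lower semicontinuity
$E(\xi(t))\le R(t)$, so $\xi\in\calk(\tau,\omega)$.

Now apply \eqref{ener} to $\xi_j$ on $[s_j,0]$, and \eqref{whole} to $\xi$ at
$t=0$. Since $\rho(0)=1$,
\begin{align*}
&\lim_{j\to\infty}\Big(\|\xi_j(0)\|_X^2+2V(u_j(0))+\int_{s_j}^0\rho(r)H(r,\xi_j(r))\,dr\Big)\\
&\qquad=B(0)=\|\xi(0)\|_X^2+2V(u(0))+\int_{-\infty}^0\rho(r)H(r,\xi(r))\,dr.
\end{align*}
By the lower semicontinuity of $V$ and $H(r,\cdot)$, and by Fatou's lemma in $r$,
$$
\liminf_{j\to\infty}V(u_j(0))\ge V(u(0)),\qquad
\liminf_{j\to\infty}\int_{s_j}^0\rho H(r,\xi_j)\,dr\ge\int_{-\infty}^0\rho H(r,\xi)\,dr.
$$
Hence $\limsup_j\|\xi_j(0)\|_X\le\|\xi(0)\|_X$, and the weak convergence of
$\xi_j(0)$ is strong.
\end{proof}

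\section{Existence and uniqueness of random attractors}

The following is \cite[Theorem 5.4]{wan15}, together with a formula for the
attractor.

\begin{thm}\label{main}
Assume \eqref{f1}--\eqref{f3} and \eqref{g1}, and let
$\varepsilon_0=\varepsilon_0(\alpha,\lambda,f)\in(0,1)$ be given by \eqref{eps}.
For each $\varepsilon\in(0,\varepsilon_0]$, the cocycle $\Phi$ of
\eqref{intro1}--\eqref{intro2} has a unique $\cald$-pullback attractor
$\cala\in\cald$ in $\hone\times\ltwo$, namely
\be\label{A}
\cala(\tau,\omega)=\{\hxi(0):\ \xi\in\calk(\tau,\omega)\}.
\ee
If $g$ is $T$-periodic, then $\cala(\tau+T,\omega)=\cala(\tau,\omega)$ for all
$\tau\in\R$ and $\omega\in\Omega$.
\end{thm}

\begin{proof}
Define $\cala$ by \eqref{A}.

\emph{Attraction and compactness.} Let $D\in\cald$ and $t_j\to\infty$. By
\eqref{pull} and Lemmas \ref{temp}(ii) and \ref{asy}, every sequence
$$
\chi_j\in\Phi\big(t_j,\tau-t_j,\theta_{-t_j}\omega,D(\tau-t_j,\theta_{-t_j}\omega)\big)
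$$
has a subsequence converging to a point of $\cala(\tau,\omega)$. Taking
$D\equiv\{0\}$ shows that $\cala(\tau,\omega)$ is nonempty, and for general $D$ we
obtain Definition \ref{defatt}(iii). If $\xi_j\in\calk(\tau,\omega)$, then
$\rho(-j)E(\xi_j(-j))\le B(-j)\to0$. So Lemma \ref{asy} applies with $s_j=-j$, and
$\cala(\tau,\omega)$ is compact.

\emph{Invariance.} The weight belonging to $\theta_t\omega$ is
$\rho(t+\cdot)/\rho(t)$. Thus $\xi\in\calk(\tau,\omega)$ if and only if
$\xi(t+\cdot)\in\calk(\tau+t,\theta_t\omega)$, and so
\be\label{At}
\cala(\tau+t,\theta_t\omega)=\{\hxi(t):\ \xi\in\calk(\tau,\omega)\},\qquad t\in\R.
\ee
For $t\ge0$ this set is contained in $\Phi(t,\tau,\omega,\cala(\tau,\omega))$.
Conversely, a solution on $[0,\infty)$ whose initial state lies in
$\cala(\tau,\omega)$ can be glued at time $0$ to the past of an element of
$\calk(\tau,\omega)$. The result belongs to $\calk(\tau,\omega)$, because the
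defining condition involves only $s\to-\infty$. This gives the reverse inclusion.

\emph{Membership in $\cald$.} By \eqref{At}, \eqref{K} and Lemma \ref{temp}(i),
for $s\ge0$,
$$
\|\cala(\tau-s,\theta_{-s}\omega)\|^{\gamma+1}
\le C(1+s)^{\gamma+1}R(-s)^{\frac{\gamma+1}2}\le C(1+s)^{\gamma+1}e^{\sigma s/2}.
$$
Hence \eqref{D} holds.

\emph{Measurability.} Fix $\tau$. For $(\eta,Q)\in C(\R)\times C(\R)$ let
$$
G(\eta,Q)=\big\{\hxi(0):\ \xi\mbox{ is a $(\tau,\eta)$-solution on $\R$ and }
E(\xi(t))\le Q(t)\mbox{ for all }t\big\}.
$$
Suppose $(\eta_j,Q_j)\to(\eta,Q)$, and let $\xi_j$ be $(\tau,\eta_j)$-solutions on
$\R$ with $E(\xi_j)\le Q_j$. Lemma \ref{wcomp} applies to them, and the limit
satisfies $E(\xi)\le Q$ by lower semicontinuity. So $G$ satisfies \eqref{W}. By
\eqref{K},
$$
\cala(\tau,\omega)=G(\eta_\omega,R_{\tau,\omega}).
$$
For each $t$, $R_{\tau,\omega}(t)$ is $\calf$-measurable, being the integral of a
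nonnegative jointly measurable function of $(r,\omega)$. Therefore
$\omega\mapsto(\eta_\omega,R_{\tau,\omega})$ is a measurable map into
$C(\R)\times C(\R)$. By Lemma \ref{meas}, $\cala(\tau,\cdot)$ is
$\calf$-measurable.

\emph{Uniqueness and periodicity.} Let $\cala'\in\cald$ be another
$\cald$-pullback attractor. It is invariant and is attracted by the closed set
$\cala(\tau,\omega)$, so $\cala'(\tau,\omega)\subseteq\cala(\tau,\omega)$. By
symmetry the two sets are equal. If $g$ is $T$-periodic, then \eqref{pde} and
$\rho$ are unchanged when $\tau$ is replaced by $\tau+T$. Hence
$\calk(\tau+T,\omega)=\calk(\tau,\omega)$, and $\cala$ is $T$-periodic.
\end{proof}

\begin{rem}
The upper semicontinuity of $\Phi(t,\tau,\omega,\cdot)$, proved in
\cite[Lemma 3.9]{wan15}, was not needed above. It follows from the same
comparison. Let $\xi_j$ be solutions on $[0,\infty)$ whose initial values converge
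strongly, and let $\xi$ be a weak limit given by Lemma \ref{wcomp}. By \eqref{mv},
$E$ is continuous on $X$. So the right-hand side of \eqref{ener} for $\xi_j$, with
$s=0$, converges to that for $\xi$. The last step in the proof of Lemma \ref{asy}
then gives $\xi_j(t)\to\xi(t)$ strongly along the subsequence.
\end{rem}

\end{document}
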